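\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\MP}{\mathbf{MP}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\tem}{\mathrm{tem}}
\newcommand{\rap}{\mathrm{rap}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\dpr}[1]{\langle\!\langle #1\rangle\!\rangle}
\renewcommand{\rho}{\varrho}

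\begin{document}

\begin{center}
{\Large\bf The infinite rate symbiotic branching model:}\\[1mm]
{\Large\bf the continuum limit via a finite-dimensional dual}\\[5mm]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}\noindent
In the symbiotic branching model, two migrating populations branch at a rate proportional to the local density of the other population. Hammer and Ortgiese showed that for negative correlations the infinite rate model on $\Z$ converges under diffusive rescaling to the infinite rate model on $\R$. We give a shorter proof, for the same correlations, initial measures and topology. One duality identity compares both models with the same finite-dimensional diffusion. The errors are controlled by the first two moments of this diffusion, which we bound with an explicit supersolution. For the infinite rate processes themselves, only first moments have to be estimated.
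\par\medskip\noindent\footnotesize
\emph{2020 Mathematics Subject Classification}: Primary 60K35, Secondary 60J80, 60H15.
\end{abstract}

\noindent{\slshape\bfseries Keywords.} Symbiotic branching, infinite branching rate, diffusive rescaling, self-duality, immigration, Meyer--Zheng topology.

\section{Introduction}

\subsection{The symbiotic branching model and its infinite rate limits}

Etheridge and Fleischmann \cite{EF04} proposed the following equations for the densities of two populations on the real line, each of which catalyses the branching of the other:
\[
\mathrm{cSBM}(\rho,\gamma):\qquad
\partial_tu=\tfrac12\Delta u+\sqrt{\gamma uv}\,\dot W^1,\qquad
\partial_tv=\tfrac12\Delta v+\sqrt{\gamma uv}\,\dot W^2 .
\]
The parameter $\gamma>0$ is the branching rate, and the space-time white noises $\dot W^1,\dot W^2$ have correlation $\rho$. With the discrete Laplacian, and an independent pair of $\rho$-correlated Brownian motions at each site, the same equations define the model $\mathrm{dSBM}(\rho,\gamma)$ on $\Z$. The case $\rho=0$ is the mutually catalytic model of Dawson and Perkins \cite{DP98}. The case $\rho=-1$ contains the stepping stone model, whose interface was studied by Tribe \cite{T95}.

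Rescaling the continuous model diffusively multiplies its branching rate, so questions about large scales lead to the limit $\gamma\to\infty$. On the lattice, Klenke and Mytnik \cite{KM12} constructed this limit for $\rho=0$, and D\"oring and Mytnik \cite{DM12} did so for $\rho\in(-1,1)$. In the resulting process $\mathrm{dSBM}(\rho,\infty)$, no site carries both types. On the line, Blath, Hammer and Ortgiese \cite{BHO16} obtained a limit $\mathrm{cSBM}(\rho,\infty)$ for $\rho\in(-1,0)$. They characterized it by a martingale problem together with a condition expressing that the types are separated.

The two limits were connected by Hammer and Ortgiese \cite{HO15}, whose main theorem says that diffusively rescaled $\mathrm{dSBM}(\rho,\infty)$ converges to $\mathrm{cSBM}(\rho,\infty)$. They used it to show that ordered initial conditions lead to a single-point interface; see also the survey \cite{BO20}. Their proof, which is the only one we know of, first derives moment formulas and Green function representations at infinite rate. These rest on the coloured particle duality of \cite{EF04} and on $(2+\eps)$-th moment bounds from the critical curve of \cite{BDE11}. It then passes to the limit in the martingale problem, obtains separation of types from a local limit theorem for killed random walks, and concludes with the uniqueness theorem of \cite{BHO16}.

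The purpose of this paper is to prove the same theorem without any of these steps. We show that the space-time Laplace--Fourier transforms of the two models are close to a common quantity, defined by a finite rate system on finitely many sites. This system starts from zero and is fed by smooth immigration, which makes its moments easy to bound however singular the initial measures of the two models are.

\section{Main results}

Throughout, $\rho\in(-1,0)$, and $\cM$ is either the space $\cM_\tem$ of tempered measures on $\R$ or the space $\cM_\rap$ of rapidly decreasing ones. We write $\D$ for the space of c\`adl\`ag $\cM^2$-valued paths with the Meyer--Zheng topology, and $S_t$ for the heat semigroup, with kernel $p_t$. The appendix recalls the definitions. Let $\Z_n=\frac1n\Z$ and
\[
\Delta_nf(x)=n^2\big(f(x+\tfrac1n)+f(x-\tfrac1n)-2f(x)\big),\qquad
\pr{f,g}_n=\frac1n\sum_{x\in\Z_n}f(x)g(x).
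\]
The \emph{rescaled version} of a process $(u,v)$ on $\Z$ is $X^n=(\mu^n,\nu^n)$, where
\[
\mu^n_t=\frac1n\sum_{j\in\Z}u_{n^2t}(j)\,\delta_{j/n},\qquad
\nu^n_t=\frac1n\sum_{j\in\Z}v_{n^2t}(j)\,\delta_{j/n}.
\]

Put $a=\sqrt{1-\rho}$, $b=\sqrt{1+\rho}$ and $c=4(1-\rho^2)$. For a pair of measures $X=(\mu,\nu)$ and a pair of functions $\theta=(\theta^1,\theta^2)$, the self-duality function of \cite{My98a,EF04} is
\[
F(X,\theta)=e^{\dpr{X,\theta}},\qquad
\dpr{X,\theta}=-a\pr{\mu+\nu,\theta^1+\theta^2}+ib\pr{\mu-\nu,\theta^1-\theta^2}.
\]
For nonnegative arguments the exponent has nonpositive real part, so $|F|\le1$. We call $\theta$ a \emph{test pair} if $\theta^1,\theta^2$ are nonnegative $C^2$ functions which, with their first two derivatives, decay faster than any exponential.

\begin{defn}[Martingale problem $\MP(A)$; \cite{BHO16,HO15}]\label{def:MP}
Let $A$ be $\Delta$ or $\Delta_n$. A c\`adl\`ag $\cM^2$-valued process $X=(\mu,\nu)$ with deterministic $X_0$ \emph{solves} $\MP(A)$ if there is an adapted increasing c\`adl\`ag $\cM_\tem$-valued process $\Lambda$, with $\Lambda_0=0$ and $\E\Lambda_t\in\cM_\tem$, such that
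\begin{equation}\label{eq:MP}
F(X_t,\theta)-\int_{(0,t]}F(X_s,\theta)\Big(\tfrac12\dpr{X_s,A\theta}\,ds+c\,\pr{\Lambda(ds),\theta^1\theta^2}\Big)
\end{equation}
is a martingale for every test pair $\theta$. For $A=\Delta_n$ we also require that $X$ and $\Lambda$ are carried by $\Z_n$.

A solution of $\MP(\Delta_n)$ is \emph{separated} if $\mu_t(\{x\})\nu_t(\{x\})=0$ almost surely for all $t>0$ and $x\in\Z_n$. A solution of $\MP(\Delta)$ is \emph{separated} if, for all $t>0$ and $x\in\R$,
\begin{equation}\label{eq:sep}
S_{t+\eps}\mu_0(x)\,S_{t+\eps}\nu_0(x)\ \ge\ \Gamma_\eps(t,x):=\E\big[S_\eps\mu_t(x)\,S_\eps\nu_t(x)\big]\ \xrightarrow{\eps\downarrow0}\ 0 .
\end{equation}
\end{defn}

For $\cM=\cM_\rap$, the definition in \cite{BHO16,HO15} asks for more test functions and for $\Lambda$ to be rapidly decreasing. Solutions in that sense are solutions in ours.

The model $\mathrm{cSBM}(\rho,\infty)$ is by definition the separated solution of $\MP(\Delta)$. By the \emph{rate $\gamma$ system on $\Z_n$} we mean the rescaled version of $\mathrm{dSBM}(\rho,\gamma/n)$. Its densities $U_t(x)=n\mu_t(\{x\})$ and $V_t(x)=n\nu_t(\{x\})$ satisfy
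\[
dU_t=\tfrac12\Delta_nU_t\,dt+\sqrt{\gamma nU_tV_t}\,dW^1_t,\qquad
dV_t=\tfrac12\Delta_nV_t\,dt+\sqrt{\gamma nU_tV_t}\,dW^2_t .
\]
By It\^o's formula (see \cite{EF04}, and \eqref{eq:algebra} below for the computation), it solves $\MP(\Delta_n)$ with
\begin{equation}\label{eq:finite}
\pr{\Lambda(dt),f}=\gamma\pr{U_tV_t,f}_n\,dt .
\end{equation}
The rescaled version of $\mathrm{dSBM}(\rho,\infty)$ is described in two ways in \cite{HO15}:
\begin{itemize}
\item[(i)] as a separated solution of $\MP(\Delta_n)$;
\item[(ii)] as the limit in law in $\D$, as $\gamma\to\infty$, of the rate $\gamma$ systems on $\Z_n$.
\end{itemize}
Our proof covers both descriptions and does not use their equivalence. When some site initially carries both types, right-continuity rules out (i), and (ii) is the one that applies. The types then separate at time zero, which the Meyer--Zheng topology does not detect.

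\begin{thm}\label{thm:main}
Let $\rho\in(-1,0)$. Let $X^n_0\in\cM^2$ be carried by $\Z_n$, and suppose that $X_0^n\to X_0$ in $\cM^2$. Let $X^n$ be the rescaled version of $\mathrm{dSBM}(\rho,\infty)$ with initial condition $X^n_0$. Then $X^n$ converges in law in $\D$. The limit is $\mathrm{cSBM}(\rho,\infty)$ started from $X_0$, in the sense that every separated solution of $\MP(\Delta)$ started from $X_0$ has the limiting law.

The same holds if $X^n$ is the rate $\gamma_n$ system on $\Z_n$, for any sequence $\gamma_n\to\infty$.
\end{thm}

\begin{rem}\label{rem:main}
\begin{itemize}
\item[(a)] Moving the mass of $X_0$ in each interval $[\frac jn,\frac{j+1}n)$ to its left endpoint gives admissible initial conditions. This choice is Theorem~2.4 of \cite{HO15}, and the general choice is their Remark~2.5.
\item[(b)] We do not redo the construction of the infinite rate processes, whose existence is presupposed in \cite[Thm.~2.4]{HO15}. Given a separated solution of $\MP(\Delta)$, the proof uses only its defining properties, so it also yields uniqueness.
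\item[(c)] To obtain convergence without presupposing a solution started from $X_0$, we use the existence part of \cite[Thm.~1.10]{BHO16}: \emph{if $\mu_0,\nu_0$ have tempered (resp.\ rapidly decreasing) densities, then $\MP(\Delta)$ has a separated solution with values in $\cM_\tem^2$ (resp.\ $\cM_\rap^2$).} It enters only in the last paragraph of the proof.
\end{itemize}
\end{rem}

Several ingredients of the proof have precedents. Smoothing with the heat kernel, so that separation of types removes the noise terms from the self-duality, is the idea of \cite[Prop.~5.1]{BHO16}. This is the closest earlier argument, and our Proposition~\ref{prop:cont} adapts it to a lattice dual. The use of a sequence of approximate duals is due to Mytnik; see \cite{My98b}. The interpolation in Lemma~\ref{lem:duality} follows \cite[Lemma~4.4.10]{EK86}, and a source term in the dual equation is the classical way to reach occupation times \cite{Is86}. The equation for the mixed moment in Lemma~\ref{lem:dual} is the two-particle case of the moment duality of \cite{EF04}. For a different stochastic heat equation, Li, Xiong and Yang \cite{LXY26} also compare arbitrary solutions with a common lattice diffusion. What we add is the choice of the dual and the three bounds of Lemma~\ref{lem:dual}. Together they turn the uniqueness argument of \cite{BHO16} into a proof of convergence.

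Section~\ref{sec:moments} contains the moment bounds, and Section~\ref{sec:conv} the duality identity and the proof of Theorem~\ref{thm:main}.

\medskip\noindent{\bf Notation:} Let $w_\la(x)=(\cosh x)^{-\la}$ and $\|X\|_\la=\pr{\mu+\nu,w_\la}$. Here $\la$ ranges over $I=(0,\infty)$ if $\cM=\cM_\tem$, and over $I=\R$ if $\cM=\cM_\rap$. Linear operations act on pairs componentwise, and $|\theta|=|\theta^1|+|\theta^2|$. Constants $C$ may change between occurrences, but never depend on $n$, $\gamma$ or $\eps$ unless this is indicated.

\section{Moment bounds}\label{sec:moments}

\subsection{Solutions of the martingale problem}

The next lemma is the only estimate that we need for the processes in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:first}
For each $\la\in I$ there is $K=K(\la)$ such that every solution of $\MP(\Delta)$ or $\MP(\Delta_n)$ satisfies
\begin{equation}\label{eq:first}
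\E\|X_t\|_\la\le e^{Kt}\|X_0\|_\la,\qquad
\p\Big(\sup_{s\le t}\|X_s\|_\la>N\Big)\le \frac{e^{Kt}\|X_0\|_\la}{N}.
\end{equation}
If $f=w_\la$ or $0\le f\in C_c^\infty$, then $\pr{\mu_t,f}-\frac12\int_0^t\pr{\mu_s,Af}\,ds$ is a martingale, and likewise for $\nu$.
\end{lemma}

\begin{proof}
Let $f_L=w_\la\,\chi(\cdot/L)$, where $L\ge1$ and $\chi\in C_c^\infty$ has values in $[0,1]$ and equals $1$ near $0$. Then $|Af_L|\le2Kw_\la$, with $K$ independent of $L$ and $A$. Let $\tau=\inf\{t:\|X_t\|_\la>N\}$. For $\theta=\frac\eps{2a}(f_L,f_L)$ we have $F(X,\theta)=e^{-\eps\pr{\mu+\nu,f_L}}>0$, so the integral against $\Lambda$ in \eqref{eq:MP} is nonnegative. Optional stopping gives
\[
\eps^{-1}\E\big[1-F(X_{t\wedge\tau},\theta)\big]\le\|X_0\|_\la+K\,\E\int_0^{t\wedge\tau}\|X_s\|_\la\,ds<\infty .
\]
Let $\eps\downarrow0$ and then $L\to\infty$. By Fatou's lemma, the left side may be replaced by $\E\|X_{t\wedge\tau}\|_\la$, which is therefore at most $e^{Kt}\|X_0\|_\la$ by Gronwall's lemma. Markov's inequality gives the second bound in \eqref{eq:first}, and $N\to\infty$ gives the first.

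For $0\le f\in C_c^\infty$, take $\theta=(\eps f,0)$ in \eqref{eq:MP}, subtract $1$, divide by $\eps$ and let $\eps\downarrow0$. By \eqref{eq:first} the convergence holds in $L^1$. The real and imaginary parts of the limit give the martingale property for $\mu+\nu$ and $\mu-\nu$. It extends from $f_L$ to $w_\la$ by dominated convergence.
\end{proof}

\subsection{The dual process}\label{ssec:dual}

Fix a pair $y=(y^1,y^2)$ of nonnegative functions in $C_c^\infty((0,\infty)\times\R)$, and fix $T$ such that $y$ is supported in $(0,T)\times\R$. Constants may depend on $y$ and $T$. Let $\gamma\ge1$, let $n$ be so large that $y_s(x)=0$ for $|x|>n$, and put $B=\Z_n\cap[-n,n]$.

The dual process $Y_r=(\phi_r,\psi_r)$, $r\le T$, is a pair of functions on $\Z_n$. It vanishes outside $B$ and for $r\le0$, and for $x\in B$ it solves
\begin{equation}\label{eq:dual}
\begin{aligned}
d\phi_r(x)&=\big(\tfrac12\Delta_n\phi_r(x)+y^1_{T-r}(x)\big)\,dr+\sqrt{\gamma n\phi_r(x)\psi_r(x)}\,dW^1_r(x),\\
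d\psi_r(x)&=\big(\tfrac12\Delta_n\psi_r(x)+y^2_{T-r}(x)\big)\,dr+\sqrt{\gamma n\phi_r(x)\psi_r(x)}\,dW^2_r(x).
\end{aligned}
\end{equation}
With $\phi^+\psi^+$ under the square root, this is a finite system with continuous coefficients of linear growth. It therefore has a weak solution, and $Y^*=\sup_{r,x}|Y_r(x)|$ has all moments \cite[Section~IV.2]{IW89}. The solution is nonnegative: in It\^o's formula for $\sum_x(\phi_r^-(x))^3$ the noise terms vanish, and Gronwall's lemma shows that the sum stays zero. We fix one such solution for each $n$ and $\gamma$.

The drift of $Y$ on all of $\Z_n$ is $\frac12\Delta_nY_r+y_{T-r}-\beta_r$, where $\beta_r=\frac12\1_{B^c}\Delta_nY_r\ge0$ is the mass lost at the boundary.

\begin{lemma}\label{lem:dual}
For each $\la>0$ there is $C$ such that, for all $r\le T$ and $x,x'\in\Z_n$,
\begin{align}
\E|Y_r(x)|+n\,\E|\beta_r(x)|&\le Ce^{-\la|x|},\label{eq:mean}\\
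m_r(x,x'):=\E\big[\phi_r(x)\psi_r(x')\big]&\le Ce^{-\la|x+x'|}\big(|x-x'|+\gamma^{-1}\big),\label{eq:mixed}\\
\E|Y_T(x)-Y_T(x')|^2&\le C\big(|x-x'|+\gamma^{-1}+n^{-1}\big).\label{eq:holder}
\end{align}
\end{lemma}

\begin{proof}
The moments below solve finite linear systems of differential equations with nonnegative off-diagonal coefficients. Each is thus bounded by any nonnegative supersolution of the corresponding equation on the whole lattice. We let $\la$ be real and put $\kappa=\cosh(\la/n)$ and $K=2\cosh\la$. Note that $n^2(\kappa-1)\le\cosh\la-1$.

\emph{First moments.} On $B$, the mean $\bar\phi=\E\phi$ solves $\partial_r\bar\phi=\frac12\Delta_n\bar\phi+y^1_{T-r}$. Since $\frac12\Delta_ne^{\la x}=n^2(\kappa-1)e^{\la x}$, the function $Ce^{Kr+\la x}$ is a supersolution for large $C$. The same holds for $\bar\psi$. Using both signs of $\la$ gives the bound on $Y$ in \eqref{eq:mean}. The bound on $\beta$ follows, because $\beta_r$ vanishes except at $\pm(n+\frac1n)$, where it equals $\frac12n^2Y_r(\pm n)$.

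\emph{The mixed moment.} By It\^o's formula, on $B^2$,
\[
\partial_rm=\cL m+y^1_{T-r}(x)\bar\psi_r(x')+\bar\phi_r(x)y^2_{T-r}(x'),\qquad
\cL=\tfrac12(\Delta_n^x+\Delta_n^{x'})-|\rho|\gamma n\1_{\{x=x'\}} .
\]
The source term is at most $Ce^{\la(x+x')}$. Set
\[
H(x,x')=e^{\la(x+x')}h(x-x'),\qquad h(z)=1-e^{-|z|}+\frac{3\cosh\la}{|\rho|\gamma}.
\]
Then, with $z=x-x'$,
\[
\cL H=e^{\la(x+x')}\Big(\kappa\Delta_nh(z)-|\rho|\gamma n\1_{\{z=0\}}h(0)+2n^2(\kappa-1)h(z)\Big).
\]
The first two terms in the bracket add up to at most $h(z)-1$. Indeed, for $z\ne0$ we have $\kappa\Delta_nh(z)\le-e^{-|z|}$, and for $z=0$ their sum is at most $2n\cosh\la-3n\cosh\la\le-1$. Hence $\cL H\le KH-e^{\la(x+x')}$, so $Ce^{Kr}H$ is a supersolution for large $C$. Using both signs of $\la$ gives \eqref{eq:mixed}.

\emph{Increments.} The functions $\Cov(\phi_r(x),\phi_r(x'))$ and $\Cov(\phi_r(x),\psi_r(x'))$ start from zero and solve the same heat equation on $B^2$. Their sources are $\gamma n\1_{\{x=x'\}}m_r$ and $\rho\gamma n\1_{\{x=x'\}}m_r$, so the second function is $\rho$ times the first. Write $\nabla\phi=\phi_T(x)-\phi_T(x')$, and similarly for $\psi$. Since $\phi,\psi\ge0$,
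\[
|\rho|\Var(\nabla\phi)=-\Cov(\nabla\phi,\nabla\psi)\le\E[\nabla\phi]\,\E[\nabla\psi]+m_T(x,x')+m_T(x',x).
\]
The mean of $Y$ solves the heat equation on $\Z_n$ with source $y_{T-r}-\E\beta_r$, where $y$ is Lipschitz and $\E|\beta_r|\le C/n$. The lattice heat semigroup increases neither Lipschitz constants nor supremum norms. Together with \eqref{eq:mean}, this bounds $|\E\nabla\phi|$ and $|\E\nabla\psi|$ by $C\min\{1,|x-x'|+n^{-1}\}$. Now \eqref{eq:holder} follows from \eqref{eq:mixed} and the symmetry between $\phi$ and $\psi$.
\end{proof}

\section{Convergence of the rescaled lattice models}\label{sec:conv}

For a process $X$ with paths in $\D$, and $y$ as in Section~\ref{ssec:dual}, put
\[
G_t=\exp\int_0^t\dpr{X_s,y_s}\,ds,\qquad \Phi_y(X)=\E[G_T].
\]
We express $\Phi_y$ through the dual process, deduce that $\Phi_y(X^n)$ converges, and then pass to convergence in $\D$.

\subsection{The duality identity}

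Let $k$ be an even function such that $(k,k)$ is a test pair. For a function $f$ on $\Z_n$ and a measure $\mu$, write $k*f(x)=\pr{k(x-\cdot),f}_n$ and $k*\mu(x)=\pr{\mu,k(x-\cdot)}$.

\begin{lemma}\label{lem:duality}
Let $X$ solve $\MP(A)$, and let $Y$ be independent of $(X,\Lambda)$. Put $\Pi_s=(k*\mu_s)(k*\nu_s)$, and assume that $\int_0^T\E\Pi_s(z)\,ds<\infty$ for all $z\in B$. Then, with $\theta_s=k*Y_{T-s}$,
\begin{multline}\label{eq:duality}
\Phi_y(X)-\E F(X_0,\theta_0)=\E\int_{(0,T]}G_sF(X_s,\theta_s)\Big(\dpr{X_s,R_s}\,ds\\
+c\,\pr{\Lambda(ds),\theta_s^1\theta_s^2}-c\gamma\pr{\Pi_s,\phi_{T-s}\psi_{T-s}}_n\,ds\Big),
\end{multline}
where $R_s=\frac12(A-\Delta_n)\theta_s+k*\beta_{T-s}+y_s-k*y_s$.
\end{lemma}

\begin{proof}
For $s,r\ge0$ let $g(s,r)=\E[G_sF(X_s,\theta_r)]$, and define
\begin{align*}
P(ds,r)&=G_sF(X_s,\theta_r)\Big(\dpr{X_s,\tfrac12A\theta_r+y_s}\,ds+c\,\pr{\Lambda(ds),\theta^1_r\theta^2_r}\Big),\\
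Q(s,r)&=G_sF(X_s,\theta_r)\Big(\dpr{X_s,\tfrac12\Delta_n\theta_r+k*(y_r-\beta_{T-r})}+c\gamma\pr{\Pi_s,\phi_{T-r}\psi_{T-r}}_n\Big).
\end{align*}
Each $\theta_r$ is a nonnegative combination of the same finitely many translates of $k$, with coefficients that are continuous in $r$. So $P$ and $Q$ are continuous in $r$. For fixed $n,\gamma,k$, both $|P(ds,r)|$ and $|Q(s,r)|\,ds$ are at most a constant times
\[
(1+Y^*)^2\Big(\|X_s\|_1\,ds+\pr{\Lambda(ds),w_1}\Big)\quad\text{resp.}\quad
(1+Y^*)^2\Big(\|X_s\|_1+\sum_{z\in B}\Pi_s(z)\Big)ds .
\]
These bounds are integrable by independence and Lemma~\ref{lem:first}. Since $|GF|\le1$, they also show that the local martingales in the next two steps are martingales.

Given $Y$, the pair $\theta_r$ is a test pair. By \eqref{eq:MP} and the product rule,
\[
g(s+\delta,r)-g(s,r)=\E\int_{(s,s+\delta]}P(d\sigma,r).
\]
Given $X$, put $U=k*\mu_s$, $V=k*\nu_s$ and $\alpha=-a+ib$. Then
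\[
\dpr{X_s,k*Y_r}=\pr{\phi_r,\alpha U+\bar\alpha V}_n+\pr{\psi_r,\bar\alpha U+\alpha V}_n .
\]
From $|\alpha|^2=2$ and $\alpha^2+\bar\alpha^2=-4\rho$ we get
\begin{equation}\label{eq:algebra}
(\alpha U+\bar\alpha V)^2+(\bar\alpha U+\alpha V)^2+2\rho(\alpha U+\bar\alpha V)(\bar\alpha U+\alpha V)=2c\,UV .
\end{equation}
Hence It\^o's formula for \eqref{eq:dual} gives, for almost every $s\le T$,
\[
g(s,s)-g(s,s+\delta)=\E\int_s^{s+\delta}Q(s,r)\,dr .
\]
Combining the two identities,
\[
\frac1\delta\int_0^T\big(g(s+\delta,s+\delta)-g(s,s)\big)\,ds
=\E\,\frac1\delta\int_0^T\Big(\int_{(s,s+\delta]}P(d\sigma,s+\delta)-\int_s^{s+\delta}Q(s,r)\,dr\Big)ds .
\]
Let $\delta\downarrow0$. As $s\mapsto g(s,s)$ is right-continuous, the left side tends to $g(T,T)-g(0,0)$. This is the left side of \eqref{eq:duality}, since $\theta_T=0$. On the right, after exchanging the integrals in the first term, both terms are local averages in the second argument. By dominated convergence the limit is $\E\int_{(0,T]}\big(P(ds,s)-Q(s,s)\,ds\big)$, which is the right side of \eqref{eq:duality}.
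\end{proof}

\subsection{Convergence of the transforms}

Let $X^n_0\to X_0$ as in Theorem~\ref{thm:main}. In this subsection, $X^n$ is either the rate $\gamma_n$ system on $\Z_n$, with $1\le\gamma_n\to\infty$, or a separated solution of $\MP(\Delta_n)$. In the second case let $\Lambda^n$ be its increasing process, and define
\[
\gamma_n=n\big(1+\E\pr{\Lambda^n_T,w_1}\big).
\]
In both cases $Y$ is the dual process with parameters $n$ and $\gamma=\gamma_n$. The quantity with which we compare both models is
\[
\Psi_{n,\eps}(X_0)=\E F(X_0,p_\eps*Y_T).
\]
Below, $0<\eps\le1$ and $n\ge\eps^{-1/2}$. We write $o(1)$ for terms that vanish as $n\to\infty$ with $\eps$ fixed, uniformly in the time and space variables.

\begin{prop}[The discrete model]\label{prop:disc}
We have
\[
\limsup_{n\to\infty}|\Phi_y(X^n)-\Psi_{n,\eps}(X_0)|\le C\eps^{1/8}.
\]
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:duality} with a kernel $k$ that is supported in $(-\frac1n,\frac1n)$ and has $k(0)=n$. On $\Z_n$ we then have $\theta_s=Y_{T-s}$, $R_s=\beta_{T-s}$ and $\Pi_s=U_sV_s$, the product of the densities of $X^n_s$. The integrability assumption holds by \eqref{eq:finite} or by separation.

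The first term in \eqref{eq:duality} is $O(1/n)$ by \eqref{eq:first} and \eqref{eq:mean}. For the finite rate system, the other two terms cancel by \eqref{eq:finite}. For a separated solution, the third term vanishes, and by \eqref{eq:mixed} the second has modulus at most $C\gamma_n^{-1}\E\pr{\Lambda^n_T,w_1}\le C/n$. In either case,
\[
\Phi_y(X^n)=\E F(X^n_0,Y_T)+O(1/n).
\]

The exponential is $1$-Lipschitz on the left half-plane, so it remains to compare exponents. For $x\in\Z_n$, the quantity $\E|Y_T(x)-p_\eps*Y_T(x)|$ is at most $Ce^{-2|x|}$ by \eqref{eq:mean} and \eqref{eq:sums}. It is also at most $C\eps^{1/4}+o(1)$ by \eqref{eq:holder} and \eqref{eq:sums}. Taking the geometric mean of these bounds,
\[
\E\big|\dpr{X^n_0,Y_T-p_\eps*Y_T}\big|\le\big(C\eps^{1/8}+o(1)\big)\|X^n_0\|_1 .
\]
Finally, by \eqref{eq:mean},
\[
\E\big|\dpr{X^n_0-X_0,p_\eps*Y_T}\big|\le C\big\langle|S_\eps X^n_0-S_\eps X_0|,w_2\big\rangle_n=o(1),
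\]
because $S_\eps X^n_0$ converges to $S_\eps X_0$ locally uniformly and is bounded by $C_\eps e^{|x|}$.
\end{proof}

\begin{prop}[The continuous model]\label{prop:cont}
Every separated solution $X$ of $\MP(\Delta)$, with any initial condition $X_0$, satisfies
\[
\lim_{\eps\downarrow0}\ \limsup_{n\to\infty}|\Phi_y(X)-\Psi_{n,\eps}(X_0)|=0 .
\]
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:duality} with $k=p_\eps$. Here $\E\Pi_s=\Gamma_\eps(s,\cdot)$, so the integrability assumption follows from \eqref{eq:sep}. We bound the three terms in \eqref{eq:duality}, using $|GF|\le1$ and the independence of $X$ and $Y$.

\emph{The drift.} Taylor's formula gives $|(\Delta-\Delta_n)p_\eps(x)|\le C_\eps n^{-2}e^{-|x|}$. By \eqref{eq:mean}, it follows that
\[
\E|(\Delta-\Delta_n)\theta_s(x)|+\E|p_\eps*\beta_{T-s}(x)|\le o(1)\,e^{-|x|}.
\]
Since $y$ is Lipschitz with compact support, \eqref{eq:sums} gives $|y_s-p_\eps*y_s|(x)\le(C\sqrt\eps+o(1))e^{-|x|}$. By \eqref{eq:first}, the first term is at most $C\sqrt\eps+o(1)$.

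\emph{The noise of $X$.} By \eqref{eq:mixed} and \eqref{eq:sums},
\[
\E[\theta^1_s(x)\theta^2_s(x)]=\frac1{n^2}\sum_{z,z'\in\Z_n}p_\eps(x-z)p_\eps(x-z')\,m_{T-s}(z,z')\le C\big(\sqrt\eps+\gamma_n^{-1}\big)e^{-|x|}.
\]
So the second term is at most $(C\sqrt\eps+o(1))\,\E\pr{\Lambda_T,w_1}$.

\emph{The noise of $Y$.} By \eqref{eq:mixed} we have $\gamma_nm_r(z,z)\le Ce^{-|z|}$. By \eqref{eq:harnack} we have $\Gamma_\eps(s,z)\le C\,\Gamma_{2\eps}(s,x)$ whenever $|x-z|\le1/n$. The third term is therefore at most
\begin{equation}\label{eq:J}
C\int_0^T\int_\R e^{-|x|}\,\Gamma_{2\eps}(s,x)\,dx\,ds .
\end{equation}
By \eqref{eq:sep} and \eqref{eq:heat},
\[
\Gamma_{2\eps}(s,x)\le Cs^{-1/2}e^{|x|/4}S_{s+2\eps}\nu_0(x)\le Cs^{-1}e^{|x|/2}.
\]
The second bound and \eqref{eq:sep} show that the inner integral in \eqref{eq:J} vanishes as $\eps\downarrow0$, for each $s>0$. The first bound and \eqref{eq:heat} show that it is at most $Cs^{-1/2}$. By dominated convergence, \eqref{eq:J} tends to zero.
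\end{proof}

\subsection{Tightness and identification of the limit}

\begin{lemma}\label{lem:path}
The transforms $\Phi_y$ determine the law of a process in $\D$. Moreover, let each $X^j$, $j\in\N$, solve $\MP(\Delta)$ or some $\MP(\Delta_n)$, with $\sup_j\|X^j_0\|_\la<\infty$ for all $\la\in I$. If $\Phi_y(X^j)$ converges for every $y$, then $X^j$ converges in law in $\D$ to a process with transforms $\lim_j\Phi_y(X^j)$.
\end{lemma}

\begin{proof}
Given nonnegative $f^1,\dots,f^d\in C_c^\infty((0,\infty)\times\R)$, put
\[
\xi_l=\int\pr{\mu_t+\nu_t,f^l_t}\,dt,\qquad \zeta_l=\int\pr{\mu_t-\nu_t,f^l_t}\,dt .
\]
If $|q_l|<p_l$ for all $l$, the choice $y=\frac12\sum_l(p_l+q_l,\,p_l-q_l)f^l$ gives $\Phi_y(X)=\E e^{-a\,p\cdot\xi+ib\,q\cdot\zeta}$. Since $|\zeta_l|\le\xi_l$, this expectation is real analytic in $(p,q)\in(0,\infty)^d\times\R^d$, so it is determined on that whole set. As $a,b>0$, uniqueness for Laplace and Fourier transforms yields the law of $(\xi,\zeta)$. By right-continuity, such integrals determine the law of $X$.

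By Lemma~\ref{lem:first}, the processes $\pr{\mu^j,f}$ and $\pr{\nu^j,f}$ satisfy the Meyer--Zheng criterion \eqref{eq:MZ} whenever $f=w_\la$ with $\la\in I$, or $0\le f\in C_c^\infty$. Hence $(X^j)$ is tight in $\D$; see Appendix~\ref{app:path}.

Let $X$ be a limit point. Take a continuous function $\chi_N$ with $\1_{[0,N]}\le\chi_N\le\1_{[0,N+1]}$. The functional
\[
\exp\int_0^T\chi_N(\|X_t\|_1)\dpr{X_t,y_t}\,dt
\]
is bounded and continuous on $\D$, and it equals $G_T$ when $\sup_{t\le T}\|X_t\|_1\le N$. By \eqref{eq:first}, this condition fails for $X^j$ with probability at most $C/N$. Letting $j\to\infty$ along the subsequence, and then $N\to\infty$, gives $\Phi_y(X)=\lim_j\Phi_y(X^j)$. All limit points thus have the same law.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $X^n$ is given by description (ii). Since $\D$ is separable and metrizable, convergence in law is metrized by the Prohorov distance. Choose $\gamma_n\ge n$ so that the law of the rate $\gamma_n$ system is within $1/n$ of that of $X^n$. It is then enough to treat these systems. So in all cases we may assume that $X^n$ is as in Proposition~\ref{prop:disc}.

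Let $X$ be a separated solution of $\MP(\Delta)$ started from $X_0$. Propositions~\ref{prop:disc} and~\ref{prop:cont} show that $\Phi_y(X^n)\to\Phi_y(X)$ for every $y$. By Lemma~\ref{lem:path}, $X^n\to X$ in law in $\D$.

It remains to prove convergence when no such $X$ is presupposed. For $0<\delta<1$, Remark~\ref{rem:main}(c) provides a separated solution $X^{(\delta)}$ started from $S_\delta X_0$. By the semigroup property, $\Psi_{n,\eps}(S_\delta X_0)=\Psi_{n,\eps+\delta}(X_0)$. Apply Proposition~\ref{prop:disc} with $\eps+\delta$ and Proposition~\ref{prop:cont} to $X^{(\delta)}$, and let $\eps\downarrow0$. This gives
\[
\limsup_{n\to\infty}|\Phi_y(X^n)-\Phi_y(X^{(\delta)})|\le C\delta^{1/8},
\]
where $C$ does not depend on $\delta$. Thus $\Phi_y(X^n)$ is a Cauchy sequence, and Lemma~\ref{lem:path} shows that $X^n$ converges. The same lemma shows that its limit is also the limit in law of $X^{(\delta)}$ as $\delta\downarrow0$.
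\end{proof}

\appendix
\section{Appendix}

\subsection{Spaces of measures}

The space $\cM$ consists of the Radon measures $\mu$ on $\R$ with $\pr{\mu,w_\la}<\infty$ for all $\la\in I$. It is Polish, and $\mu_j\to\mu$ in $\cM$ exactly when $\mu_j\to\mu$ vaguely and $\sup_j\pr{\mu_j,w_\la}<\infty$ for all $\la\in I$. In that case $\pr{\mu_j,w_\la}\to\pr{\mu,w_\la}$. A function $f$ is tempered (resp.\ rapidly decreasing) if $fw_\la$ is bounded for all $\la>0$ (resp.\ all $\la\in\R$).

\subsection{Heat kernel estimates}

Let $p_t(x)=(2\pi t)^{-1/2}e^{-x^2/(2t)}$ and $S_t\mu=p_t*\mu$. Suppose that $n^{-2}\le\eps\le1$. Since $(x-u)^2\le2(z-u)^2+2(x-z)^2$,
\begin{equation}\label{eq:harnack}
p_\eps(z-u)\le Cp_{2\eps}(x-u)\qquad\text{if }|x-z|\le1/n .
\end{equation}
For $\la\ge0$ and $0\le j\le1$, uniformly in $x\in\R$,
\begin{equation}\label{eq:sums}
\frac1n\sum_{z\in\Z_n}p_\eps(x-z)e^{\la|x-z|}|x-z|^j\le C_\la\,\eps^{j/2},\qquad
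\Big|\frac1n\sum_{z\in\Z_n}p_\eps(x-z)-1\Big|\le\frac{C}{n\sqrt\eps}.
\end{equation}
In the first sum, each summand is at most $C_\la\eps^{(j-1)/2}e^{-|x-z|/\sqrt\eps}$. The second bound holds because the error of a Riemann sum is at most $\frac1n\int|p_\eps'|$. Finally, for $\la>0$ and $0<t\le T+2$,
\begin{equation}\label{eq:heat}
S_t\mu(x)\le C_\la t^{-1/2}e^{\la|x|}\pr{\mu,w_\la},\qquad
\int_\R w_\la(x)S_t\mu(x)\,dx\le C_\la\pr{\mu,w_\la}.
\end{equation}
These follow from $p_t(x)\le C_\la t^{-1/2}e^{-\la|x|}$ and $w_\la(x+u)\le e^{\la|u|}w_\la(x)$. The second bound holds in the same way for negative $\la$.

\subsection{The Meyer--Zheng topology}\label{app:path}

On c\`adl\`ag paths, the Meyer--Zheng topology is that of convergence in measure with respect to $e^{-t}dt$; see \cite[Lemma~1]{MZ84} and \cite{Ku91}. It is separable and metrizable.

We use the following case of \cite[Thm.~4]{MZ84}. Let $Z^j_t=M^j_t+\int_0^th^j_s\,ds$ be real processes, where the $M^j$ are c\`adl\`ag martingales. Then $(Z^j)$ is tight in the real path space $\D(\R)$ if
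\begin{equation}\label{eq:MZ}
\sup_j\Big(\sup_{t\le T}\E|Z^j_t|+\E\int_0^T|h^j_s|\,ds\Big)<\infty\qquad\text{for all }T>0 .
\end{equation}
The second term bounds the conditional variation that appears in their criterion.

To pass to measures, take the $w_\la$ with rational $\la\in I$, together with countably many nonnegative functions in $C_c^\infty$ that separate Radon measures. If the integrals of all these functions converge along a sequence in $\cM$, then the sequence converges in $\cM$. So these integrals embed $\cM^2$ homeomorphically as a closed subset of $\R^\N$. A c\`adl\`ag path that lies in a closed set at almost all times does so at all times, together with its left limits. Hence $\D$ embeds as a closed subset of $\D(\R)^\N$, and tightness of each coordinate implies tightness in $\D$.

\end{document}
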